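\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand\OO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\CC{\mathbb{C}}
\newcommand\fm{\mathfrak{m}}
\newcommand\sHom{\mathcal{H}om}
\newcommand\sExt{\mathcal{E}xt}

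\begin{document}
\title[Semi-orthogonal decomposability]{Semi-orthogonal decomposability of reduced curves and normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which reduced projective curves and which normal projective surfaces have a derived category with a non-trivial semi-orthogonal decomposition. No further condition is imposed on the singularities. In higher dimensions, the method gives indecomposability criteria which allow a two-dimensional canonical base locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal model program suggests that semi-orthogonal decompositions (SODs) of the bounded derived category $D^b(X)$ should reflect contractions of $X$. Okawa \cite{O1} confirmed this for smooth projective curves: in positive genus there is no non-trivial SOD. For smooth surfaces, work of Kawatani and Okawa \cite{KO}, Okawa \cite{O2} and Pirozhkov \cite{P2} shows that a surface with nef canonical bundle has a non-trivial SOD exactly when $H^1(\OO_X)=H^2(\OO_X)=0$.

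Less is known for singular varieties. There are sufficient conditions for indecomposability in terms of the base locus of the dualizing sheaf \cite{Sp,LS}. Among curves, the integral ones \cite{Sp} and the nodal ones (\cite[Appendix]{LS}, \cite[Section 6]{KS}) have been treated.

We work over $\CC$, and call a projective scheme $X$ \emph{decomposable} if $D^b(X)$ has a non-trivial SOD. The components are not required to be admissible on both sides. Our main result is a complete answer for reduced curves and normal surfaces.

\begin{theo}\label{main}
Let $X$ be a connected reduced projective curve or a normal projective surface. Then $X$ is decomposable if and only if there is a morphism $f\colon X\to Y$ of projective schemes, not an isomorphism, such that $Rf_*\OO_X=\OO_Y$ and $Y$ is smooth at every point whose fibre has positive dimension.

Explicitly, a curve is decomposable if and only if one of the following holds.
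\begin{enumerate}
\item[(C1)] $H^1(\OO_X)=0$.
\item[(C2)] $X$ is the union of two subcurves $Z$ and $X_1$, where $Z$ is connected, $H^1(\OO_Z)=0$, and the scheme $Z\cap X_1$ is one reduced point, at which $X_1$ is smooth.
\end{enumerate}
A surface is decomposable if and only if one of the following holds.
\begin{enumerate}
\item[(S1)] $H^1(\OO_X)=H^2(\OO_X)=0$.
\item[(S2)] $X$ has a morphism onto a smooth curve with general fibre $\mathbb{P}^1$.
\item[(S3)] $X$ has a birational morphism onto a normal projective surface which contracts a curve to a smooth point and is an isomorphism elsewhere.
\end{enumerate}
\end{theo}

The contracted curve in (S3) may be reducible. Conditions (S2) and (S3) both produce curves which are $K_X$-negative for Mumford's intersection pairing. So the theorem on smooth minimal surfaces extends as follows.

\begin{cor}
A normal projective surface with nef canonical divisor is decomposable if and only if $H^1(\OO_X)=H^2(\OO_X)=0$.
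\end{cor}

On the other hand, a surface with a single quotient singularity can be indecomposable without being minimal (Remark \ref{examples}).

In higher dimensions, Pirozhkov \cite[Corollary 7.4]{P2} proved that a smooth projective variety is indecomposable if $K_X$ is nef and the base locus of $|K_X|$ has dimension at most one; see also \cite{CN}. Other criteria use the paracanonical system or morphisms to abelian varieties \cite{Li,Ca,P1,P3}. We obtain two results in which the base locus may contain surfaces.

Let $X$ be a connected projective Gorenstein scheme, and let $\alpha\colon X\to A$ be a morphism to an abelian variety, possibly $A=0$. Let $B\subset X$ be the closed subscheme cut out by all sections of $\omega_X\otimes P$ for all $P\in\Pic^0(X)$. Let $B'\subset B$ be the support of the cokernel of $\alpha^*\alpha_*(\omega_X|_B)\to\omega_X|_B$.

\begin{theo}\label{base}
Suppose that $\omega_X$ is nef, and that every fibre of $\alpha$ meets $B$ in dimension at most two and $B'$ in dimension at most one. Then $X$ is indecomposable.
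\end{theo}

\begin{theo}\label{threefold}
Let $X$ be a smooth projective threefold with $K_X$ nef and $|K_X|\neq\emptyset$. Suppose that the fixed part of $|K_X|$ is reduced and that each of its irreducible components has positive geometric genus. Then $X$ is indecomposable.
\end{theo}

As in \cite{O1,KO}, we decompose an object supported at a point. The idea of using Koszul complexes at singular points comes from \cite{Sp,LS}, invariance under $\Pic^0(X)$ from \cite{KO}, and the use of Picard groups of thickened curves from \cite{P2}. Our proofs rest on one property of the projection of that object: its self-extensions are determined by their germs at the point. This property concerns a single complex, so it survives pull-back to suitable partial resolutions, where no SOD is available.

\section{Proof}\label{Proof}

This section is devoted to Theorem \ref{main}. By \cite[Section 6]{KS}, a projective scheme $X$ is decomposable if and only if the category $\Perf(X)$ of perfect complexes has a non-trivial SOD, so we work with $\Perf(X)$. In a SOD $\langle\cA,\cB\rangle$ we have $\Hom(\cB,\cA)=0$. Tensor products with complexes are derived. A section of a coherent sheaf $M$ \emph{vanishes at} a point $y$ if its germ lies in $\fm_yM_y$.

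We begin with the easy implication.

\begin{lem}\label{easy}
Let $f\colon X\to Y$ be a morphism of projective schemes of any dimension with the properties listed in Theorem \ref{main}. Then $X$ is decomposable. Each of the conditions \textup{(C1)}, \textup{(C2)}, \textup{(S1)}, \textup{(S2)}, \textup{(S3)} gives such a morphism.
\end{lem}

\begin{proof}
Near each point of $Y$, either $f$ is an isomorphism or $Y$ is smooth. Hence $Rf_*$ preserves perfect complexes. It is right adjoint to the fully faithful functor $Lf^*\colon\Perf(Y)\to\Perf(X)$, so we obtain a SOD. This SOD is non-trivial: $f$ contracts a curve, so an ample line bundle is not a pull-back.

For (C1) and (S1), take $Y$ to be a point. For (C2), the exact sequence
\[
0\to\OO_X\to\OO_Z\oplus\OO_{X_1}\to\CC\to0
\]
shows that contracting $Z$ defines $f\colon X\to X_1$ with $Rf_*\OO_X=\OO_{X_1}$. For (S2) and (S3), let $f$ be the given morphism and $\pi\colon S\to X$ a resolution. Then $f_*\OO_X=\OO_Y$ and $R^1f_*\OO_X\subset R^1(f\pi)_*\OO_S=0$.
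\end{proof}

The next lemma contains everything we use about SODs.

\begin{lem}\label{key}
Let $X$ be a connected decomposable projective scheme. For infinitely many closed points $x\in X$ there is a perfect complex $a$ with the following properties, where $\cE=a^\vee\otimes a$ and $Z=\Supp a$.
\begin{enumerate}
\item The germ map
\begin{equation}\label{star}
H^i(X,\cE)\longrightarrow\cH^i(\cE)_x\quad\text{is injective for every }i.\tag{$*$}
\end{equation}
\item $Z$ is connected, has positive dimension and contains $x$.
\item $a\otimes P\cong a$ for every $P\in\Pic^0(X)$.
\item If $\nu\colon C\to Z$ is a morphism from a smooth connected projective curve, then $\nu^*P\cong\OO_C$ for every $P\in\Pic^0(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
For perfect complexes $E$ and $E'$ we have $\Supp(E^\vee\otimes E')=\Supp E\cap\Supp E'$. Hence, if $\Hom^*(E,E')=0$, this intersection has no isolated point.

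Let $\Perf(X)=\langle\cA,\cB\rangle$ be non-trivial. The supports of the two projections of $\OO_X$ cover $X$. As $X$ is connected, either they meet or one of them is $X$. In both cases there are objects of $\cA$ and of $\cB$ whose supports meet, necessarily in an infinite set. Let $x$ be a closed point of this set, and let $F$ be the Koszul complex on generators of $\fm_x$, regarded as a perfect complex with support $\{x\}$. By the first paragraph, $F$ belongs neither to $\cA$ nor to $\cB$. So in the triangle
\[
b\to F\to a\to b[1],\qquad b\in\cB,\quad a\in\cA,
\]
both $a$ and $b$ are non-zero.

The morphism $\cE\to F^\vee\otimes a$ is an isomorphism on $H^*(X,-)$, and its target is supported at $x$. This proves (1). Applying \eqref{star} to the projectors onto the parts of $a$ supported on the connected components of $Z$, we see that $Z$ is connected and contains $x$. If $Z=\{x\}$, then $\Supp b=\{x\}$, which contradicts $\Hom^*(b,a)=0$. This proves (2).

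Consider a family of line bundles $P_t$ and a parameter $t_0$. For $t$ near $t_0$, the bundle $P=P_t\otimes P_{t_0}^{-1}$ satisfies $\Hom^*(b,a\otimes P^{\pm1})=0$ by semicontinuity. An isomorphism $F\cong F\otimes P$ and its inverse therefore extend to morphisms $a\to a\otimes P$ and $a\otimes P\to a$. These are mutually inverse because $\Hom^*(b,a)=0$. So the isomorphism class of $a\otimes P_t$ is locally constant in $t$, which proves (3).

Finally, $L\nu^*a$ has a cohomology sheaf of some rank $r>0$. Taking determinants in (3) gives $\nu^*P^{\otimes r}\cong\OO_C$ for all $P\in\Pic^0(X)$. Since $\Pic^0(X)$ is connected, (4) follows.
\end{proof}

We shall apply the next two lemmas to a surface which need not be projective. In them, $X$ is therefore a compact Cohen--Macaulay complex space of pure dimension, with dualizing sheaf $\omega$. Serre duality holds in this setting \cite{RR}, and projective schemes are included by GAGA. We assume only that $a$ is a perfect complex satisfying (1) and (2) of Lemma \ref{key}.

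\begin{lem}\label{dual}
\begin{enumerate}
\item Every class in $H^*(X,\cE\otimes\omega)$ restricts to zero on $X\setminus\{x\}$.
\item Some non-zero class in $H^*(X,\cE\otimes\omega)$ has zero germ at $x$ as well.
\item Every section of $\omega$ on a neighbourhood of $Z$ vanishes at all points of $Z\setminus\{x\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be $\OO_X$ or $\omega$, and suppose that $H^*(X,\cE\otimes M)$ injects into $\cH^*(\cE\otimes M)_x$. The completion of this stalk is $\varprojlim_N H^*(X,\cE\otimes(M/\fm_x^NM))$. Since $H^*(X,\cE\otimes M)$ is finite-dimensional, the map
\[
H^*(X,\cE\otimes M)\to H^*(X,\cE\otimes(M/\fm_x^NM))
\]
is injective for large $N$. By Serre duality, every cohomology class of $R\sHom(\cE\otimes M,\omega)$ then comes from a complex supported at $x$, and so restricts to zero on $X\setminus\{x\}$.

Note that $\cE^\vee\cong\cE$. Taking $M=\OO_X$ gives (1). If (2) failed, taking $M=\omega$ would show that $\mathrm{id}_a\in H^0(X,\cE)$ is zero outside $x$, whereas $\dim Z>0$.

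For (3) we use the following observation. Let $y\in Z$, let $u$ be a unit of $\cH^0(\cE)_y$, and let $\sigma\in\omega_y\setminus\fm_y\omega_y$. Then
\begin{equation}\label{nonzero}
u\otimes\sigma\neq0\quad\text{in }\cH^0(\cE\otimes\omega)_y.
\end{equation}
Indeed, a homomorphism $\omega\to\CC(y)$ sending $\sigma$ to $1$ takes $u\otimes\sigma$ to an automorphism of the non-zero complex $a\otimes\CC(y)$. A section $s$ of $\omega$ near $Z$ defines a class $\mathrm{id}_a\otimes s\in H^0(X,\cE\otimes\omega)$, so (3) follows from (1) and \eqref{nonzero}.
\end{proof}

\begin{lem}\label{nef}
Suppose that $\dim Z=1$. Put $\cR=\cH^0(\cE)$, and let $W\subset X$ be the subspace defined by the annihilator of $\cR$. Let $L$ be a line bundle on $W$ of non-negative degree on every irreducible component. Then every homomorphism $\sigma\colon L\to\omega\otimes\OO_W$ vanishes at all points of $Z\setminus\{x\}$.
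\end{lem}

\begin{proof}
The space $W$ has support $Z$, so it is a projective scheme of dimension one. The hypercohomology spectral sequences of complexes supported on $Z$ degenerate. In particular $H^1(\cR)$ is the subspace of $H^1(X,\cE)$ of classes with zero germs, and \eqref{star} gives $H^1(\cR)=0$.

Let $\Lambda\subset\Pic(W)$ consist of those $P$ for which $\cR\otimes P$ has a global section that is everywhere a unit, in local trivializations of $P$. This is a subgroup. Consider a family of line bundles $P_t$ on $W$ and a parameter $t_0$. Since $H^1(\cR)=0$, cohomology and base change extends $1\in H^0(\cR)$ to a family of sections of $\cR\otimes P_t\otimes P_{t_0}^{-1}$. For $t$ near $t_0$ these are units, since $W$ is proper. So the class of $P_t$ modulo $\Lambda$ is locally constant. Hence $\Lambda$ contains $\Pic^0(W)$, which consists of all line bundles of degree zero on every component \cite[Section 9.2]{BLR}.

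Fix $y\in Z\setminus\{x\}$. Choose an effective Cartier divisor $D$ on $W$ which avoids $y$ and has the same degree as $L$ on every component. Then $L(-D)\in\Lambda$, so $\cR\otimes L$ has a global section which is a unit at $y$. Applying $\sigma$ gives a global section of $\cH^0(\cE\otimes\omega)$, and this lifts to $H^0(X,\cE\otimes\omega)$. Its germ at $y$ is zero by Lemma \ref{dual}(1). By \eqref{nonzero}, $\sigma$ vanishes at $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for curves]
Suppose that $X$ is decomposable. By Lemma \ref{easy} it is enough to prove (C1) or (C2). Apply Lemma \ref{key} at a smooth point $x$. Then $Z$ is a connected subcurve, which we give the reduced structure. Let $X_1$ be the union of the other components and $I\subset\OO_X$ its ideal. We can also regard $I$ as the ideal of the scheme $T=Z\cap X_1$ in $Z$. Dualizing $0\to I\to\OO_X\to\OO_{X_1}\to0$ gives
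\[
0\to\omega_{X_1}\to\omega_X\to\sHom(I,\omega_X)\to0.
\]
The last term is a torsion free sheaf on $Z$.

Remove from each component of $X_1$ one smooth point of $X$. We get a neighbourhood $U$ of $Z$ with $U\cap X_1$ affine. Every element of $\Hom(I,\omega_X)=H^1(I)^\vee$ therefore lifts to $H^0(U,\omega_X)$. By Lemma \ref{dual}(3) it vanishes at the general points of $Z$, and so is zero. Thus $H^1(I)=0$. It follows that $H^1(\OO_Z)=0$ and that $\CC=H^0(\OO_Z)\to H^0(\OO_T)$ is surjective. If $T$ is empty, then $X=Z$ and (C1) holds. Otherwise $T$ is one reduced point $p\neq x$, and it remains to show that $X_1$ is smooth at $p$.

The sheaf $\omega_{X_1}$ is generated at $p$ by its sections over $U$. Lemma \ref{dual}(3) thus gives
\begin{equation}\label{inclusion}
\omega_{X_1,p}\subset\fm\,\omega_{X,p},
\end{equation}
where $\fm$ is the maximal ideal of $\OO_{X,p}$. As $T$ is reduced, $\fm=\fm_Z\oplus\fm_1$ is the direct sum of the maximal ideals of $\OO_{Z,p}$ and $R=\OO_{X_1,p}$.

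Since $R$ has depth one, its total ring of fractions contains an element $h\notin R$ with $h\fm_1\subset R$. Suppose that $R$ is not regular. Then $\fm_1$ is not principal, so $h\fm_1\subset\fm_1$. Extend $h$ by zero on $Z$. Then $h\fm\subset\fm$, and \eqref{inclusion} gives $h\omega_{X_1,p}\subset\omega_{X,p}$. The elements of $h\omega_{X_1,p}$ are generically zero on $Z$, so they lie in $\omega_{X_1,p}$. Hence $h\in\End(\omega_{X_1,p})=R$, a contradiction.
\end{proof}

For surfaces the main difficulty comes from non-rational singularities, because \eqref{star} need not survive their resolution. We shall resolve them only partially.

Let $\pi\colon V\to(U,p)$ be a resolution of a normal surface germ, with exceptional set $E$. The elements of $\omega_{U,p}$ are the meromorphic $2$-forms on $V$ with poles only along $E$. Call a component of $E$ \emph{polar} if one of these forms has a pole along it. The polar curves make up the support of Reid's cohomological cycle \cite{Re}. Part (1) below is due to Laufer \cite{La}, and the argument for (2) is close to the theory of $p_g$-cycles in \cite{OWY}.

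\begin{lem}\label{polar}
\begin{enumerate}
\item $\dim(R^1\pi_*\OO_V)_p=\dim\omega_{U,p}/(\pi_*\omega_V)_p$.
\item Let $\gamma\not\subset E$ be a smooth germ of a curve at a point $q$ of a polar curve $E_0$. Then some $\sigma\in\omega_{U,p}$ restricts to a meromorphic section of $\omega_V|_\gamma$ with a pole at $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\cQ=\omega_V(*E)/\omega_V=\bigcup_n\omega_{nE}$. By Serre duality on $nE$ and the theorem on formal functions, $H^0(\cQ\otimes L^{-1})$ is dual to $H^1(V,L)$ for every line bundle $L$. By Grauert--Riemenschneider vanishing, $H^0(\cQ)=\omega_{U,p}/(\pi_*\omega_V)_p$. This proves (1).

If $G$ is an effective divisor with no component in $E$, the inclusion
\begin{equation}\label{polarparts}
H^0(\cQ(-G))\subset H^0(\cQ)
\end{equation}
is dual to $H^1(\OO_V)\to H^1(\OO_V(G))$. Suppose that (2) fails. Then \eqref{polarparts} is an equality for $G=\gamma$, so $H^0(\OO_V(\gamma))\to H^0(\OO_\gamma(\gamma))$ is surjective. Choose a section of $\OO_V(\gamma)$ which does not vanish at $q$, and regard it as a meromorphic function $t$. Its restriction to $E_0$ has a pole at $q$, so it is not constant.

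For general $r\in E_0$, the divisor $G$ of zeros of $t-t(r)$ passes through $r$ and has no component in $E$. Since $\OO_V(G)\cong\OO_V(\gamma)$, comparing dimensions shows that \eqref{polarparts} is an equality for this $G$ too. But a form with a pole along $E_0$ generates $\omega_V(kE_0)$ near the general point $r$, for some $k\ge1$. Its class in $\cQ$ does not lie in $\cQ(-G)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for surfaces]
Suppose that $X$ is decomposable and that (S1) and (S2) fail. We prove (S3). Apply Lemma \ref{key} at a smooth point $x$.

First, $Z$ is a curve. If $H^2(\OO_X)\neq0$, then $\omega_X$ has a non-zero section, and $Z\neq X$ by Lemma \ref{dual}(3). Otherwise $H^1(\OO_X)\neq0$. This space injects into $H^1(\OO_C)$ for a sufficiently ample smooth curve $C\subset X$. So $\Pic^0(X)\to\Pic^0(C)$ is non-trivial, and $C\not\subset Z$ by Lemma \ref{key}(4).

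Choose a resolution $\pi\colon S\to X$ which is an isomorphism over the smooth locus, and such that every component of $\pi^{-1}(Z)$ is smooth at its points on the exceptional set.

\begin{claim}
If $S$ is birationally ruled, then $H^0(\omega_X)\neq0$ and no polar curve lies over a point of $Z$.
\end{claim}

\begin{proof}
Write $M_p=(R^1\pi_*\OO_S)_p$. Since $H^2(\OO_S)=0$, we have an exact sequence
\[
0\to H^1(\OO_X)\to H^1(\OO_S)\to\bigoplus_pM_p\to H^2(\OO_X)\to0.
\]
If $H^1(\OO_S)\neq0$, there is a fibration $h\colon S\to\Gamma$ over a smooth curve with general fibre $\mathbb{P}^1$, and $H^1(\OO_S)=H^1(\OO_\Gamma)$. Call a $\pi$-exceptional curve \emph{horizontal} if it dominates $\Gamma$. Such a curve exists because (S2) fails. For every horizontal curve $E$, the restriction $H^1(\OO_S)\to H^1(\OO_E)$ is injective. Hence $H^1(\OO_X)=0$, and this also holds if $H^1(\OO_S)=0$. As (S1) fails, $H^2(\OO_X)\neq0$, that is, $H^0(\omega_X)\neq0$.

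By Lemma \ref{polar}(1), it remains to show that $M_p=0$ for $p\in Z$. Suppose not, so that in particular $p\neq x$. Let $\xi\in M_p$ be any non-zero element killed by $\fm_p$. It defines a morphism
\[
\CC(p)[-2]\to(R^1\pi_*\OO_S)[-2]\to\OO_X,
\]
whose dual is a homomorphism $\lambda\colon\omega_X\to\CC(p)$. The image of $\xi$ in $H^2(\OO_X)=H^0(\omega_X)^\vee$ is the functional induced by $\lambda$, which is zero by Lemma \ref{dual}(3). So $\xi$, as an element of the direct sum, is the image of a non-zero class in $H^1(\OO_S)$.

This class is non-zero on every horizontal curve $E$. Hence all horizontal curves lie over $p$, and $M_p\to H^1(\OO_E)$ does not kill $\xi$. This $\OO_{X,p}$-linear map is thus injective on the socle, and so is injective. Therefore $\fm_pM_p=0$, and all of $M_p$ comes from $H^1(\OO_S)$. For $p'\neq p$, the set $\pi^{-1}(p')$ lies in a fibre of $h$, and $R^1h_*\OO_S=0$ implies $M_{p'}=0$. The exact sequence now gives $H^2(\OO_X)=0$, a contradiction.
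\end{proof}

By Grauert's criterion we can contract all polar curves of $\pi$. This factors $\pi$ as
\[
S\xrightarrow{\ \pi'\ }X'\xrightarrow{\ \rho\ }X,
\]
with $X'$ a normal compact complex surface. A local section of $\omega_X$ has poles on $S$ only along $\pi'$-exceptional curves, and all these curves are polar for $\pi'$ too. Taking polar parts embeds $\omega_X/\pi_*\omega_S$ in $\rho_*(\omega_{X'}/\pi'_*\omega_S)$. By Lemma \ref{polar}(1), the middle term of the exact sequence
\[
0\to R^1\rho_*\OO_{X'}\to R^1\pi_*\OO_S\to\rho_*R^1\pi'_*\OO_S\to0
\]
has length at most that of the last term. Hence $R\rho_*\OO_{X'}=\OO_X$. Since $\rho$ is an isomorphism near $x$, the projection formula shows that $L\rho^*a$ satisfies \eqref{star}. Its support is the connected curve $Z'=\rho^{-1}(Z)$. Thus Lemma \ref{nef} applies on $X'$. Let $W$ be the thickening of $Z'$ defined there.

Now contract, one after another and for as long as possible, $(-1)$-curves which lie in the image of $Z'$ and avoid the singular points. We obtain $\mu\colon X'\to X''$, which is an isomorphism near the singular points. The same contractions on $S$ give a smooth projective surface $S''$ resolving $X''$. Put $Z''=\mu(Z')$.

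Suppose that $Z''$ is a point. Then $Z'$ contains no singular point of $X'$, and $S\to S''$ contracts exactly $\pi^{-1}(Z)$ to a point $z$. Gluing $X\setminus Z$ to a Zariski neighbourhood of $z$ in $S''$ gives a complete normal surface $Y$ and a morphism $f\colon X\to Y$ contracting $Z$ to the smooth point $z$. The image of a general very ample curve on $X$ is a Cartier divisor on $Y$, and it is ample by the Nakai--Moishezon criterion. So (S3) holds.

It remains to exclude the case that $Z''$ is a curve. For a component $C$ of $Z''$ with normalization $\nu\colon C^\nu\to C$, set
\[
d(C)=\deg(\nu^*\omega_{X''}/\text{torsion}).
\]

Assume first that $d(C)\ge0$ for all $C$. Let $W''$ be a thickening of $Z''$ through which $\mu|_W$ factors. At each singular point $p$ of $X''$ on $Z''$, choose a general $\sigma_p\in\omega_{X'',p}$. It generates $\nu^*\omega_{X''}/\text{torsion}$ at all points over $p$, and it generates $\omega_{X''}$ on a punctured neighbourhood of $p$ in $W''$. Use the $\sigma_p$ to glue trivial bundles near these points to $\omega_{X''}\otimes\OO_{W''}$ elsewhere. We get a line bundle $L$ on $W''$ of degree $d(C)$ on each $C$, with a generically bijective homomorphism $L\to\omega_{X''}\otimes\OO_{W''}$. The composite
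\[
\mu^*L\to\mu^*\omega_{X''}\otimes\OO_W\to\omega_{X'}\otimes\OO_W
\]
does not vanish at a general point of a component of $Z'$ not contracted by $\mu$. This contradicts Lemma \ref{nef}.

Hence $d(C)<0$ for some $C$. Let $\tilde C\subset S''$ be its strict transform. If $C$ avoids the singular points of $X''$, then $K_{S''}\cdot\tilde C=d(C)<0$, and $\tilde C$ is not a $(-1)$-curve by construction. Otherwise, Lemma \ref{polar}(2) applies at every point of $\tilde C$ over a singular point and gives
\[
K_{S''}\cdot\tilde C\le d(C)-1\le-2.
\]
In both cases $\tilde C^2\ge0$ by adjunction. So $\tilde C$ is nef and $K_{S''}\cdot\tilde C<0$. All plurigenera of $S$ therefore vanish, and $S$ is birationally ruled.

By the Claim, $\omega_X$ has a non-zero section. It is a meromorphic $2$-form on $S''$ with poles only along polar curves, and again by the Claim these are disjoint from $\tilde C$. Since $\tilde C$ is nef, $K_{S''}\cdot\tilde C\ge0$. This contradiction finishes the proof.
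\end{proof}

\begin{rem}\label{examples}
\begin{enumerate}
\item The smoothness condition on $Y$ cannot be dropped from Theorem \ref{main}. Glue $\mathbb{P}^1$ to a nodal cubic by identifying one of its points with the node. Contracting $\mathbb{P}^1$ gives a morphism with $Rf_*\OO=\OO$. Neither (C1) nor (C2) holds, so the curve is indecomposable.

\item Blow up a point on a $(-2)$-curve of a projective K3 surface, and contract the resulting $(-3)$-curve. The surface $X$ so obtained has one singular point, of type $\frac13(1,1)$. The image of the $(-1)$-curve has $K_X$-degree $-2/3$, so $X$ is not minimal. Conditions (S1) and (S2) clearly fail. So does (S3): the full preimage of the contracted curve would have to be contracted in the K3 surface, but the $(-1)$-curve meets the $(-3)$-curve. Hence $X$ is indecomposable. In contrast, a smooth indecomposable variety of dimension at most four is minimal; see \cite{WZ}.

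\item We do not know whether the criterion of Theorem \ref{main} holds for non-reduced curves or non-normal surfaces. In the Gorenstein case, Theorem \ref{base} gives a sufficient condition for these to be indecomposable.
\end{enumerate}
\end{rem}

\section{Higher dimensions}\label{higher}

We now prove Theorems \ref{base} and \ref{threefold}. Let $X$ be a connected decomposable projective Gorenstein scheme, and write $\omega=\omega_X$. Take $x$, $a$, $\cE$ and $Z$ as in Lemma \ref{key}, and consider the coherent sheaf of algebras
\[
\cH=\bigoplus_q\cH^q(\cE).
\]
Let $\cT\subset\cH$ be the largest subsheaf whose support has dimension at most one. It is an ideal. Put $\cF=\cH/\cT$.

When $\dim Z=2$, a section of $\cH\otimes\omega$ need not come from a global morphism in the derived category, so the proof of Lemma \ref{nef} breaks down. A dimension count takes its place.

\begin{lem}\label{count}
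Suppose that $\omega$ is nef and $\dim Z\le2$. Then there is no injective homomorphism $\cF\to\cF\otimes\omega$ defined on the complement of a finite subset of $X$. In particular $\cF\neq0$.
\end{lem}

\begin{proof}
For a coherent sheaf $M$ supported on $Z$, set
\[
\delta(M)=h^0(M)-h^2(M)=\chi(M)+h^1(M).
\]
Let $m=\dim H^*(X,\cE)$. By Serre duality, $m=\dim H^*(X,\cE\otimes\omega)$ as well.

The hypercohomology spectral sequences of $\cE$ and $\cE\otimes\omega$ have only the columns $p=0,1,2$, and their only differential goes from column $0$ to column $2$. Thus $\delta(\cH)$ and $\delta(\cH\otimes\omega)$ are the respective values of $\dim E_\infty^{0,*}-\dim E_\infty^{2,*}$. For $\cE$, condition \eqref{star} gives $E_\infty^{1,*}=E_\infty^{2,*}=0$. For $\cE\otimes\omega$, Lemma \ref{dual}(1) and (2) give $\dim E_\infty^{0,*}<m$. Hence
\begin{equation}\label{strict}
H^1(\cH)=0\qquad\text{and}\qquad\delta(\cH\otimes\omega)<m=\delta(\cH).
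\end{equation}

Suppose that an injective homomorphism exists on $j\colon U\hookrightarrow X$, where $X\setminus U$ is finite. As $\cF$ is zero or pure of dimension two, $\cG=j_*j^*\cF$ is coherent and contains $\cF$ with some finite colength $\ell$. The homomorphism extends to an injection $\cG\to\cG\otimes\omega$, whose cokernel has support of dimension at most one. This map is injective on $H^0$ and surjective on $H^2$, so $\delta(\cG\otimes\omega)\ge\delta(\cG)$. Also $\chi(\cT\otimes\omega)\ge\chi(\cT)$ by Riemann--Roch, since $\omega$ is nef. Finally, $H^1(\cH\otimes\omega)\to H^1(\cG\otimes\omega)$ is surjective. Therefore
\begin{align*}
\delta(\cH\otimes\omega)&\ge\chi(\cT\otimes\omega)-\ell+\delta(\cG\otimes\omega)\\
&\ge\chi(\cT)-\ell+\delta(\cG)\ \ge\ \chi(\cH)=\delta(\cH),
\end{align*}
which contradicts \eqref{strict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{base}]
Suppose that $X$ is decomposable. By Lemma \ref{key}(3), a section of $\omega\otimes P$ with $P\in\Pic^0(X)$ gives a morphism $a\to a\otimes\omega\otimes P\cong a\otimes\omega$. It is zero outside $x$ by Lemma \ref{dual}(1). So the ideal of $B$ annihilates $\cH$ outside $x$. It follows that $Z\subset B$ and that $\cF$ is an $\OO_B$-module.

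By Lemma \ref{key}(4), $\alpha$ contracts every curve in $Z$. Hence $\alpha(Z)$ is a point and $\dim Z\le2$. Let $U\subset A$ be an affine neighbourhood of this point. No two-dimensional component of $Z$ lies in $B'$, so some section of $\omega|_B$ over $B\cap\alpha^{-1}(U)$ is non-zero at the generic points of all these components. Multiplication by it is an injection $\cF\to\cF\otimes\omega$, contrary to Lemma \ref{count}.
\end{proof}

\begin{cor}
\begin{enumerate}
\item Let $X$ be a smooth projective variety whose Albanese fibres meet $B$ in dimension at most one. Then $X$ is indecomposable if and only if $K_X$ is nef.
\item Let $S_1$ and $S_2$ be smooth projective surfaces whose canonical systems have finitely many base points. Then $S_1\times S_2$ is indecomposable.
\end{enumerate}
\end{cor}

\begin{proof}
(1) One direction is Theorem \ref{base}. If $K_X$ is not nef, let $f\colon X\to Y$ be the contraction of a $K_X$-negative extremal ray, so that $Rf_*\OO_X=\OO_Y$. The curves in the ray are $K_X$-negative, so they lie in $B$. The Albanese morphism contracts them, because the ray contains a rational curve. Hence all fibres of $f$ have dimension at most one. An extremal contraction of a smooth variety with this property has smooth target (\cite{An}, \cite[Theorem 1.2]{Wi}), and Lemma \ref{easy} applies.

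(2) The canonical bundle of the product is nef. Take $A=0$, and let $B_i\subset S_i$ be the base scheme of $|K_{S_i}|$. Then $B$ is contained in the scheme-theoretic union $(B_1\times S_2)\cup(S_1\times B_2)$. Let $e$ be a generator of $\omega_{S_1}|_{B_1}$ and $s\in H^0(\omega_{S_2})$. The section $e\boxtimes s$ on $B_1\times S_2$ restricts to zero on $B_1\times B_2$, so it extends by zero to the union. By symmetry $B'\subset B_1\times B_2$, and Theorem \ref{base} applies.
\end{proof}

In Theorem \ref{threefold}, the bundle $\omega$ may have no section on the fixed part. We build the homomorphism for Lemma \ref{count} from two maps, each of which has half the required effect.

\begin{proof}[Proof of Theorem \ref{threefold}]
Suppose that $X$ is decomposable. By Lemma \ref{dual}(3), $Z$ lies in the base locus of $|K_X|$, so its two-dimensional components are components of the fixed part. Choose $s\in H^0(\omega)$ whose divisor $D$ has multiplicity one along each of them. By Lemma \ref{dual}(1), the morphism $s\colon a\otimes\omega^{-1}\to a$ is zero on $X\setminus\{x\}$. In particular $\cF$ is an $\OO_D$-module.

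Let $\Sigma$ be a two-dimensional component of $Z$, with generic point $\eta$ and function field $\kappa$. Trivialize $\omega$ at $\eta$. Then $s$ is a uniformizer of the discrete valuation ring $R=\OO_{X,\eta}$, so $a_\eta$ is a direct sum of shifts of $\kappa$. Put $V=H^*(a_\eta)$. The action on cohomology gives an exact sequence
\[
0\to J\to\cF_\eta\to\End_\kappa(V)\to0,
\]
where $J=\Ext^1_R(V,V)\cong\End_\kappa(V)$ and $J^2=0$.

\emph{The first map.} On $X\setminus\{x\}$ the triangle $a\to a\otimes\OO_D\to a\otimes\omega^{-1}[1]$ splits. Choose a retraction $r$ of its first arrow and a section $i$ of its second. The formula
\[
\partial(u)=r\circ(u\otimes\mathrm{id}_{\OO_D})\circ i
\]
defines a homomorphism $\cH\to\cH\otimes\omega$ on $X\setminus\{x\}$, and hence $\partial\colon\cF\to\cF\otimes\omega$. For $u\in J$, the map $u\otimes\mathrm{id}$ acts by zero on both ends of
\[
0\to V\to H^*(a_\eta\otimes\kappa)\to V[1]\to0.
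\]
The resolution $R\xrightarrow{s}R$ of $\kappa$ shows that the induced map from the right end to the left end is, up to signs, $u\in J\cong\End_\kappa(V)$. This induced map is the action of $\partial(u)$ on $V$. So $\partial$ induces an isomorphism $J\to\cF_\eta/J$.

\emph{The second map.} Since $\cE^\vee\cong\cE$, there is a spectral sequence
\[
\sExt^p(\cH^{-q}(\cE),\omega)\Rightarrow\cH^{p+q}(\cE)\otimes\omega.
\]
Outside a finite set it has only the columns $p=1,2$, so it degenerates. Column $2$ is supported in dimension at most one. Column $1$ is $\sExt^1(\cF,\omega)=\sHom(\cF,\omega_D)$, which is pure of dimension two. Thus
\begin{equation}\label{selfdual}
\cF\otimes\omega\cong\sHom(\cF,\omega_D)\quad\text{outside a finite set},
\end{equation}
compatibly with multiplication by $\cF$. As $J^2=0$, this isomorphism takes $J$ into the space of functionals on $\cF_\eta$ which kill $J$. Comparing dimensions, it takes $J$ onto that space.

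For each $\Sigma$, choose a non-zero holomorphic $2$-form $t_\Sigma$ on a resolution $\tilde\Sigma$. For a local section $u$ of $\cF$, let $\tr_\Sigma(u)\in\kappa$ be its ordinary trace on $V$, taken without signs. Since $\cF$ is a coherent sheaf of algebras, $\tr_\Sigma(u)$ is integral over $\OO_\Sigma$, hence regular on $\tilde\Sigma$. So $\tr_\Sigma(u)\,t_\Sigma$ gives a local section of $\omega_\Sigma\subset\omega_D$. By \eqref{selfdual}, the bilinear form
\[
(u,v)\longmapsto\sum_\Sigma\tr_\Sigma(uv)\,t_\Sigma
\]
defines a homomorphism $\theta\colon\cF\to\cF\otimes\omega$ outside a finite set. The trace form on $\End_\kappa(V)$ is non-degenerate, so $\theta_\eta$ has kernel $J$ and image $J$.

Now consider $\theta+c\,\partial$ for $c\in\CC$. Choose a $\kappa$-linear complement $J'$ of $J$ in $\cF_\eta$. The determinant of $\theta+c\,\partial$ at $\eta$ is $c^{\dim J}$ times a polynomial in $c$. The constant term of this polynomial is the determinant of the isomorphism
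\[
(\partial|_J,\ \theta|_{J'})\colon J\oplus J'\to\cF_\eta.
\]
So for general $c$ the map $\theta+c\,\partial$ is bijective at every $\eta$. It is then injective, because $\cF$ is pure. This contradicts Lemma \ref{count}.
\end{proof}

\begin{rem}
The reducedness of the fixed part is what makes $a_\eta$ a sum of shifts of $\kappa$ and $\partial\colon J\to\cF_\eta/J$ bijective. We have not been able to remove this hypothesis.
\end{rem}

\end{document}
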